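\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{{\LARGE\sf Slow Approach to Fixation for Zero-Temperature Stochastic Ising Models with Random Couplings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the zero-temperature Glauber dynamics of Ising models with independent, continuously distributed couplings. Each spin is known to flip only finitely often, and we ask how fast the system freezes. For the Edwards--Anderson spin glass on ${\mathbb Z}^d$, in every dimension $d\ge2$, we prove that a spin flips at least $n$ times with probability $\exp\{-\Theta((\log n)^2)\}$, and that it flips after time $t$ with probability at least $\exp\{-C(\log t)^2\}$. Fixation is thus slower than any stretched exponential. We prove a matching upper bound under a finite-size condition, which we verify at strong disorder. For random ferromagnets in zero field, on ${\mathbb Z}^d$ and on the hexagonal lattice, a spin flips after time $t$ with probability at least $\exp\{-Ct^{4/5}\log t\}$. This disproves, at zero field, a conjecture of Camia, Newman and Sidoravicius. Under the finite-size condition, ferromagnets also satisfy a stretched exponential upper bound.
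\end{abstract}

\section{Introduction}

Let ${\mathbb L}$ be either ${\mathbb Z}^d$, $d\ge2$, or the hexagonal lattice ${\mathbb H}$. The processes studied here take values in $\{-1,+1\}^{\mathbb L}$ and are governed by the formal Hamiltonian
\begin{equation}
{\cal H}=-\sum_{\langle x,y\rangle}J_{x,y}\sigma_x\sigma_y-h\sum_x\sigma_x ,
\end{equation}
whose nearest-neighbor couplings are i.i.d.\ with a continuous law $\mu$. The initial spins $\sigma^0_x$ are independent and equal $+1$ with probability $\lambda$. Every site carries a rate one Poisson clock. When the clock at $x$ rings, $\sigma_x$ takes the sign of the \emph{local field} $h+\sum_yJ_{x,y}\sigma_y$, which almost surely never vanishes. A site is \emph{unstable} if a ring would flip it. We write $P$ for the joint law of couplings, initial spins and clocks. \emph{Except in two remarks, we take $h=0$.}

Let $N_x$ be the total number of flips at $x$, let $p(t)$ be the probability that the origin has not flipped by time $t$, and let
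\begin{equation}
\tilde p(t)=P(\text{the origin flips after time }t)\ \ge\ p(t)-p(\infty).
\end{equation}
For the homogeneous ferromagnet on ${\mathbb Z}$ with $\lambda=1/2$, $p(t)$ decays like a power of $t$ \cite{DHP}. Disorder changes the picture. Nanda, Newman and Stein \cite{NNS} proved that $N_0<\infty$ almost surely if $\mu$ is continuous with finite mean. Hence $\tilde p(t)\to0$, but their argument gives no rate.

The rates obtained since then suggest exponential decay. Newman and Stein \cite{NS} proved it for disordered chains. Camia, Newman and Sidoravicius \cite{CNS} proved it for the ferromagnet on ${\mathbb H}$ with couplings uniform on $[0,1]$ and $h>3/2$, and conjectured it for all fields down to $h=0$. They pointed to the spin glass as the case of greatest interest, because of the role of the speed of fixation in the study of metastable states \cite{NS2}. For $h=0$ and $d\ge2$, outside the limit of infinitely strong disorder, we know of no estimate better than the bound $\tilde p(t)\ge ce^{-t}$ given by one silent clock.

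We show that fixation is not exponential. In Section~2 we treat spin glasses on ${\mathbb Z}^d$, including the Gaussian Edwards--Anderson model, and prove (Theorem~\ref{glass}) that
\begin{equation}
P(N_0\ge n)=e^{-\Theta((\log n)^2)},\qquad \tilde p(t)\ge p(t)-p(\infty)\ge e^{-C(\log t)^2}
\end{equation}
in every dimension $d\ge2$. In Section~3 we treat ferromagnets and prove (Theorem~\ref{ferro}) that
\begin{equation}
\tilde p(t)\ge e^{-Ct^{4/5}\log t}
\end{equation}
on ${\mathbb Z}^d$ and on ${\mathbb H}$. So the conjecture of \cite{CNS} is false at $h=0$. In Section~4 we obtain upper bounds on $\tilde p$ (Theorem~\ref{upper}) under a finite-size condition that holds when the disorder is strong enough. For spin glasses the result is $\tilde p(t)=e^{-\Theta((\log t)^2)}$, while for ferromagnets $\tilde p(t)\le e^{-ct^{1/4}}$. Frustration therefore changes the form of the tail.

The lower bounds come from rare regions. At positive temperature, rare regions slow down disordered magnets because energy barriers have to be crossed \cite{RSP,CMM}. Here no barrier is ever crossed. Instead, the couplings in a small region happen to form a circuit that releases its energy in many tiny steps, one after another. In a spin glass, a circuit with $O(K)$ sites can run for time $3^K$, and the probability of finding it at a given place is at least $e^{-CK^2}$.

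Such circuits have ancestors in the theory of local search. Monien and Tscheuschner \cite{MT} found weighted graphs of degree four on which every energy-lowering sequence from a suitable state is exponentially long, and Michel and Scott \cite{MS} gave a simple example. We borrow from them the idea of a module that drives a smaller copy of itself several times and waits for it to finish. Our gates are the C-elements of asynchronous circuit theory \cite{MB}. We have to lay out a circuit in the plane, with linear size, so that it works with random clocks. In degree three only quadratically many flips are possible \cite{Poljak}, and the circuit on ${\mathbb H}$ is of a different kind. The upper bound on $N_0$ uses a weighted energy in the manner of \cite{TT}, together with the observation, standard in smoothed analysis \cite{ET,ABPW}, that flips releasing little energy are unlikely.

Three questions are left open. We do not verify the finite-size condition for Gaussian couplings, so for them the upper bound on $\tilde p$ is conditional; the two-sided bound on $N_0$ is not. The exponents $1/4$ and $4/5$ for ferromagnets do not match. Finally, the conjecture of \cite{CNS} remains undecided for $0<h\le3/2$ (see Remark~\ref{smallfield}).

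\section{Spin glass}

The letters $c$ and $C$ stand for positive constants that may change from line to line. We use the following conditions on $\mu$, in which $I$ is an interval and $a,\alpha,\beta,\delta$ are some positive numbers.
\begin{itemize}
\item[(A)] $\mu(I)\le C|I|^\alpha$ for every $I$, and $\int e^{a|x|}\,d\mu(x)<\infty$.
\item[(B)] $\mu(I)\ge c|I|^\beta$ for every $I\subset[-\delta,\delta]$.
\item[(B$^+$)] $\mu(I)\ge c|I|^\beta$ for every $I\subset[0,\delta]$.
\end{itemize}
Every Gaussian law satisfies (A) and (B), and so does the uniform law on $[-1,1]$.

\begin{thm}\label{glass}
Let ${\mathbb L}={\mathbb Z}^d$ with $d\ge2$, let $\lambda\in[0,1]$, and assume {\rm (A)} and {\rm (B)}. Then for all large $n$ and $t$,
\begin{equation}\label{flips}
e^{-C(\log n)^2}\le P(N_0\ge n)\le e^{-c(\log n)^2}
\end{equation}
and
\begin{equation}\label{late}
\tilde p(t)\ge p(t)-p(\infty)\ge e^{-C(\log t)^2}.
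\end{equation}
\end{thm}

The proof requires a definition and three lemmas. The definition and the first lemma also apply to ${\mathbb H}$, with $d=2$, and will be used again in Section~3.

\begin{df}
A \emph{circuit} is a finite set $V$ of sites in which some edges have been turned into arrows, each with a sign. The \emph{signal} of an arrow is its sign times the spin at its tail. Two adjacent sites form the \emph{source}; no arrow enters them, and one arrow leaves the pair. Every other site is of one of three kinds.
\begin{itemize}
\item A \emph{relay} has one incoming arrow. Its \emph{target} is the signal of that arrow.
\item A \emph{voter} has three incoming arrows. Its target is the majority of their signals.
\item A \emph{gate} has two incoming arrows, its \emph{feed} and its \emph{control}. It has one outgoing arrow, of sign $+$, leading to a relay called its \emph{follower}. Its target is the majority of the two signals and the spin of the follower.
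\end{itemize}
The arrows other than controls must not contain a directed cycle.
\end{df}

Thus a gate that agrees with its follower flips only if both feed and control disagree with it.

We give each arrow an integer weight. A control has weight $1$. A feed has the weight of the arrow leaving its gate. An arrow entering a relay or a voter has weight $2$ plus the total weight of the arrows leaving that site. By the last condition of the definition, these rules determine all the weights. The edge inside the source gets sign $+$ and weight $2$ plus that of the arrow leaving the source. Let $W$ be the largest weight. Since $2+3w\le5w$ for $w\ge1$, we have $W\le5^{|V|}$.

\begin{lemma}\label{realize}
Assume {\rm (B)}, or assume {\rm (B$^+$)} and that all signs are $+$. There is an event of probability at least $W^{-C|V|}$, depending only on the couplings of the edges that touch $V$, on which the following holds whatever the spins outside $V$ do. If the two source spins agree initially, they never flip. Every other spin of $V$ takes its target value whenever its clock rings.
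\end{lemma}

{\bf Proof.} Let $J^0_e$ be the sign times the weight of $e$ if $e$ has a weight, and $0$ for the other edges touching $V$. With the couplings $J^0$, the local field at any site of $V$ is a nonzero integer. At a relay or a voter its sign is the target, because the incoming arrows contribute at least $2$ more, in absolute value, than the outgoing ones. At a source site its sign is, for the same reason, the other source spin. At a gate the field is $\pm w\pm w\pm1$ with $w\ge2$, and its sign is the majority of the three signs.

Put $\eta=\delta/(2W)$ and require $J_e\in[\eta J^0_e,\eta J^0_e+\eta/(4d)]$ for every edge touching $V$. This event has probability at least $(c(\eta/4d)^\beta)^{2d|V|}$. On it, each local field is within $\eta/2$ of $\eta$ times the field for $J^0$, and so has the same sign. \fbox{} \\

We now describe the circuit, which lies in a coordinate plane. A \emph{cell} consists of the forty sites on the following directed paths, where an arrow along a straight segment stands for all its unit steps:
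\begin{align*}
&(0,0)\to(5,0),\\
&(1,0)\to(1,1)\to(3,1),\qquad (3,0)\to(3,1),\qquad (5,0)\to(5,1)\to(3,1),\\
&(3,1)\to(3,2)\to(6,2)\to(6,0),\\
&(6,-4)\to(6,-1)\to(2,-1)\to(2,-2),\\
&(0,0)\to(0,-2)\to(1,-2)\to(1,-3)\to(3,-3)\\
&\hspace{3cm}\to(3,-2)\to(4,-2)\to(4,-4)\to(0,-4).
\end{align*}
We call the fourth line the \emph{return path}. The site $M=(3,1)$ is a voter. The gates are
\[
G_1=(2,0),\quad G_2=(4,0),\quad F_1=(1,-2),\quad F_2=(2,-3),\quad F_3=(3,-2).
\]
The control of $G_1$ comes from $(2,-1)$, that of $G_2$ from $(4,-1)$, and those of $F_1,F_2,F_3$ from $H=(2,-2)$. All other sites are relays. Exactly three arrows have sign $-$: the arrow $(3,0)\to M$ and the controls of $G_2$ and $F_2$. In the picture, a colon is a control and a minus marks a negative arrow.

\begin{verbatim}
 2                o > o > o > o
                  ^           v
 1        o > o > M < o < o   o
          ^      -^       ^   v
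 0    o > o > G > o > G > o   o > to the submodule
      v       :      -:
-1    o       o < o < o < o < o
      v       v               ^
-2    o > F : H : F > o       o
          v  -:   ^   v       ^
-3        o > F > o   o       o
                      v       ^
-4    o < o < o < o < o       o < from the submodule

      0   1   2   3   4   5   6
\end{verbatim}

Fix a large integer $K$. The module ${\cal M}_0$ is the \emph{delay line}
\[
(0,0)\to(200K,0)\to(200K,-4)\to(0,-4),
\]
a path of $\ell=400K+5$ relays. For $1\le k\le K$, the module ${\cal M}_k$ consists of a cell and of a \emph{submodule} ${\cal M}_{k-1}+(7,0)$, joined by the positive arrows $(6,0)\to(7,0)$ and $(7,-4)\to(6,-4)$. The \emph{input} of a module is the signal entering its site $(0,0)$, and its \emph{exit} is its site $(0,-4)$. If all the spins of a module equal its input, then none of them is unstable.

To complete the circuit $V$, add to ${\cal M}_K$ the source $\{(-2,0),(-1,0)\}$ and a \emph{negative} arrow $(-1,0)\to(0,0)$. Only controls lead out of a return path, so every directed cycle contains a control. Also $|V|\le CK$.

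Put $\Delta=4K$ and $D=40\Delta$. Let ${\cal G}$ be the event that, within the time interval $[0,4^K]$,
\begin{itemize}
\item every site of $V$ rings in every interval of length $\Delta$;
\item there is no interval of length $D$ during which the sites of the delay line ring one after another, in the order of the line.
\end{itemize}
The first condition fails with probability at most $C|V|4^Ke^{-2K}$. The second fails with probability at most $4^K+1$ times the probability that a sum of $\ell$ independent mean one exponentials is at most $D+1\le\ell/2$. The latter is at most $e^{-\ell/6}$. Hence $P({\cal G})\to1$ as $K\to\infty$.

Define $T_0=\ell\Delta$ and $T_k=3T_{k-1}+4D$, so that $T_K\le4^K$ for large $K$.

\begin{lemma}\label{module}
Suppose that ${\cal G}$ and the event of Lemma~\ref{realize} occur. Let $s=\pm1$ and $u\le4^K-T_k$. Suppose that all spins of ${\cal M}_k$ equal $-s$ at time $u$, and that its input equals $s$ from time $u$ until its exit flips. Then the exit first flips at a time in $[u+3^kD,u+T_k]$. At that moment all spins of ${\cal M}_k$ equal $s$, and each site of the delay line has flipped $3^k$ times since time $u$.
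\end{lemma}

{\bf Proof.} For $k=0$ this is immediate from the definition of ${\cal G}$. Let $k\ge1$, and by symmetry let $s=+1$. We follow the cell through four phases. The first starts at time $u$, and each of the others starts when the exit of the submodule flips.

We will see that each site of the cell flips at most once in a phase. By ${\cal G}$, the cell is therefore stable within time $40\Delta=D$ of the start of the phase. By induction, the submodule needs time at least $D$ to answer a change of its input. So each of the first three phases is completed before the next one starts, and the submodule receives a new input only after it has answered the previous one.

\emph{Phase 1.} The sites $(0,0)$, $(1,0)$, $(1,1)$, $(2,1)$, $(0,-1)$ and $(0,-2)$ turn plus. The gates $G_1$ and $F_1$ stay minus, since their controls and followers are minus. The signals entering $M$ from the left, from below and from the right are now $(+,+,-)$. So $M$ turns plus, and then so does the input of the submodule.

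\emph{Phase 2.} The exit of the submodule has turned plus, and the return path follows, one site after another. When $(4,-1)$ flips, the control of $G_2$ becomes minus. Only later does $(2,-1)$ flip, after which $G_1$ and its follower $(3,0)$ turn plus. Hence $G_2$ stays minus. The signals entering $M$ become $(+,-,-)$, so $M$ and then the input of the submodule turn minus. When $H$ flips, the control of $F_1$ becomes plus and that of $F_2$ becomes minus at the same instant. Hence $F_1$ and its follower turn plus, while $F_2$ and $F_3$ stay minus.

\emph{Phase 3.} The exit of the submodule has turned minus, and the return path follows. The gates $G_1$ and $F_1$ stay plus, since their feeds and followers are plus. The control of $G_2$ becomes plus, so $G_2$, $(5,0)$, $(5,1)$ and $(4,1)$ turn plus. The signals entering $M$ become $(+,-,+)$, so $M$ and then the input of the submodule turn plus. When $H$ flips, the control of $F_2$ becomes plus and that of $F_3$ becomes minus. Hence $F_2$ and its follower turn plus, while $F_3$ stays minus.

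\emph{Phase 4.} The exit of the submodule has turned plus, and by induction the whole submodule is plus. The return path turns plus, then $F_3$, and then the relays from $F_3$ to the exit. No other site flips. When the exit flips, the whole cell is plus.

The submodule has been run exactly three times. The total duration is between $3\cdot3^{k-1}D$ and $3T_{k-1}+4D$, as claimed. \fbox{} \\

For the upper bound, define the \emph{gap} of a site $x$ by
\[
g_x=\min_\sigma\Big|\sum_yJ_{x,y}\sigma_y\Big| .
\]
Gaps at sites of the same parity are independent. By (A), conditioning on all couplings at $x$ but one, $P(g_x\le\varepsilon)\le C\varepsilon^\alpha$.

\begin{lemma}\label{energy}
Under {\rm (A)}, $P(g_0N_0>u)\le C\exp\{-cu^{1/(d+1)}\}$ for all $u>0$.
\end{lemma}

{\bf Proof.} Let $\theta\in(0,1)$, and call $x$ \emph{good} if $g_x\ge(1-\theta)\sum_y|J_{x,y}|$. The probability $q$ that a site is not good tends to $0$ as $\theta\to1$. The probability that some self-avoiding path of $r$ steps from the origin has fewer than $r/2$ good sites, not counting the origin, is at most $(2d)^r2^rq^{r/4}$. Fix $\theta$ so that this is at most $e^{-r}$.

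Let $\rho(x)$ be the least number of good sites, not counting the origin, on a path from $0$ to $x$. Set
\[
w_{x,y}=\theta^{\min(\rho(x),\rho(y))},\qquad {\cal E}=\sum_{\langle x,y\rangle}w_{x,y}|J_{x,y}| .
\]
Write $\|x\|$ for the graph distance from $x$ to the origin. With probability at least $1-Ce^{-cr}$, we have $\rho(x)\ge\|x\|/2$ whenever $\|x\|\ge r$, and $|J_{x,y}|\le\max(r,\|x\|)$ for all edges. On this event ${\cal E}\le Cr^{d+1}$. It thus suffices to prove that $g_0N_0\le{\cal E}$.

Consider the weighted energy $E(\sigma)=-\sum w_{x,y}J_{x,y}\sigma_x\sigma_y$, which lies in $[-{\cal E},{\cal E}]$. Its change over a finite time interval is almost surely the absolutely convergent sum of the changes due to single flips. A flip at $x$, with new spin $\sigma_x$, lowers it by
\[
2\sum_yw_{x,y}J_{x,y}\sigma_x\sigma_y,\qquad\text{where}\quad\sum_yJ_{x,y}\sigma_x\sigma_y\ge g_x .
\]
If $x$ is not good, then $\rho(y)\ge\rho(x)$ for every neighbor $y$, so the weights $w_{x,y}$ are equal and $E$ decreases. If $x$ is good, these weights take at most two values $w$ and $\theta w$, and the decrease is at least $2w(g_x-(1-\theta)\sum_y|J_{x,y}|)\ge0$. At the origin all the weights are $1$, and each flip lowers $E$ by at least $2g_0$. Therefore $2g_0N_0\le2{\cal E}$. \fbox{} \\

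{\bf Proof of Theorem \ref{glass}.} With probability at least $2^{-|V|}$, all the spins of $V$ are initially equal. Because the arrow from the source is negative, Lemma~\ref{module} then applies to ${\cal M}_K$ with $u=0$. Couplings, initial spins and clocks are independent. So with probability at least
\[
\tfrac12\,2^{-|V|}\,5^{-C|V|^2}\ge e^{-CK^2},
\]
the exit of ${\cal M}_K$ flips for the first time at a finite time greater than $3^K$, and each site of the delay line flips $3^K$ times. Translating the circuit so that the origin is on the delay line gives the lower bound in (\ref{flips}). Translating it so that the origin is the exit gives (\ref{late}).

For the upper bound, suppose that $N_0\ge n$ and let $k=\lfloor\frac14\log_2n\rfloor$. Let $S$ be the connected component of the origin in $\{x:N_x\ge\sqrt n\}$. We claim that $|S|>k$ if $n$ is large. Otherwise the sites adjacent to $S$ flip at most $2dk\sqrt n$ times in all. Between two such flips, every flip in $S$ strictly lowers the energy of the edges touching $S$, so no configuration of $S$ is repeated. This gives $N_0\le2^k(2dk\sqrt n+1)<n$, a contradiction.

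By Lemma~\ref{energy}, outside an event of probability at most $Ck^d\exp\{-cn^{1/(4d+4)}\}$, we have $g_xN_x\le n^{1/4}$ for all $\|x\|\le k$. There is then a connected set of $k$ sites, containing the origin, on which $g_x\le n^{-1/4}$. There are at most $C^k$ such sets, and each has at least $k/2$ sites of the same parity. The probability of this is therefore at most $C^k(Cn^{-\alpha/4})^{k/2}\le e^{-c(\log n)^2}$. \fbox{} \\

\begin{remark}
The upper bound in {\rm (\ref{flips})} uses only {\rm (A)}, and it holds for any initial configuration. In particular, $N_0$ has finite moments of all orders. By the lower bound, $\exp\{N_0^\gamma\}$ has infinite mean for every $\gamma>0$.
\end{remark}

\section{Disordered ferromagnet}

The circuit of Section~2 uses negative couplings and sites with four arrows. We now show that exponential fixation fails even without these. The uniform law on $[0,1]$ satisfies (B$^+$), so the next theorem covers the model of \cite{CNS} at $h=0$.

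\begin{thm}\label{ferro}
Let ${\mathbb L}$ be ${\mathbb H}$ or ${\mathbb Z}^d$ with $d\ge2$, let $\lambda\in(0,1)$, and assume {\rm (B$^+$)}. Then for all large $t$,
\begin{equation}\label{stretched}
\tilde p(t)\ge\exp\{-Ct^{4/5}\log t\}.
\end{equation}
\end{thm}

{\bf Proof.} The idea is to store $m$ domain walls in a queue that releases them one at a time. Each release must wait until earlier walls have traveled along a wire of length of order $T$.

Represent ${\mathbb H}$ as the subgraph of ${\mathbb Z}^2$ with all horizontal edges and with the vertical edges from $(x,y)$ to $(x,y+1)$ for $x+y$ even. Our circuit lies in this subgraph and all its signs are $+$, so it serves for all the lattices. Let $b$ be a large odd integer and put
\[
T=2b,\qquad m=\lfloor T^{1/4}\rfloor,\qquad\Delta=\sqrt T\log T,\qquad R=T+\Delta .
\]

The source is $\{(3m,0),(3m+1,0)\}$. From it starts the directed path
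\begin{multline*}
(3m,0)\to(-b,0)\to(-b,-1)\to(b,-1)\to(b,0)\\
\to(b+1,0)\to(b+1,1)\to(0,1).
\end{multline*}
The sites $q_j=(3j,0)$, $0\le j<m$, are gates. The control of $q_j$ comes from $(3j,-1)$ if $j$ is odd and from $(3j,1)$ if $j$ is even. All other sites of the path after the source are relays. Here $|V|\le3T$. The weights change by at most $3$ from one arrow of the path to the next, so $W\le CT$, and the event of Lemma~\ref{realize} has probability at least $e^{-CT\log T}$.

Let $B_j=\{(3j,0),(3j-1,0),(3j-2,0)\}$ for $0\le j\le m$. We call $B_0\cup\dots\cup B_{m-1}$ the \emph{queue}. The part of the path after $B_0$ is the \emph{wire}, and we number its sites $v_1=(-3,0),v_2,\dots,v_{2T+3}$. For odd $j$ the control of $q_j$ comes from $v_{T-1+3j}$, and for even $j$ from $v_{2T+3-3j}$.

Say that the queue is in \emph{state $k$} if all spins of $B_j$ equal $(-1)^{\min(j+k,m)}$, for each $j$. We need two facts.
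\begin{enumerate}
\item If the queue is in state $k$ and each $q_j$ has control $(-1)^{j+k}$, then the queue has no unstable site. Indeed, every gate agrees with its follower, and also with its control if $j+k<m$ and with its feed otherwise.
\item Suppose that the queue is in state $k$ and each $q_j$ has control $(-1)^{j+k+1}$. Let each site of the queue ring once, in the order $B_0,B_1,\dots,B_{m-1}$ and from right to left within each $B_j$. Then the queue passes to state $k+1$. Indeed, when $q_j$ rings, its feed is $(-1)^{\min(j+k+1,m)}$. This agrees with the control if $j+k<m$ and with the follower otherwise.
\end{enumerate}

We require the following initial spins. The queue is in state $0$, the source and $B_m$ have spin $(-1)^m$, and $v_i$ is minus for $i\le T+3m$ and plus for larger $i$. This has probability at least $e^{-CT}$.

Let ${\cal Q}$ be the event that, for each $k=1,\dots,m$, no site of the queue rings during $[kR-3\Delta,kR]$, and each rings exactly once during $[kR,kR+1]$, in the order of fact 2. Then
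\[
P({\cal Q})=\left(\frac{e^{-3m(3\Delta+1)}}{(3m)!}\right)^m\ge e^{-Cm^2\Delta}\ge e^{-CT\log T}.
\]

On ${\cal Q}$, let $\tau_0(0)=0$, and for $1\le k\le m$ let $\tau_k(0)$ be the time at which $(-2,0)$ rings in $[kR,kR+1]$. Let $\tau_{-1}(T+3m)=0$. Inductively, let $\tau_k(i)$ be the first ring of $v_i$ after $\tau_k(i-1)$. We call $\tau_k$ the $k$th \emph{front}. Given the clocks of the queue, the increments of each front are independent mean one exponentials. By a Chernoff bound and a union bound, the conditional probability of the event
\begin{gather*}
|\tau_k(i)-(kR+i)|\le\Delta/2\quad\text{for }0\le k\le m\text{ and all }i,\\
|\tau_{-1}(i)-(i-T)|\le\Delta/2\quad\text{for all }i>T+3m,
\end{gather*}
tends to $1$ as $T\to\infty$. Suppose that this event occurs too. Then no front catches up with another.

We show by induction that the queue is in state $k$ at time $kR+1$. Suppose that it has reached states $0,\dots,k$ on schedule, with $k<m$. Then $(-2,0)$ has taken the value $(-1)^l$ at time $\tau_l(0)$ for each $l\le k$, and front $l$ sets $v_i$ to $(-1)^l$ at time $\tau_l(i)$, for $-1\le l\le k$. The controls of the odd gates are reached by front $k$ at times differing from $(k+1)R-\Delta$ by less than $\Delta$. The controls of the even gates are reached by front $k-1$ at times differing by less than $\Delta$ from $(k+1)R-2\Delta$, or from $R-\Delta$ if $k=0$. Hence the control of every $q_j$ equals
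\[
(-1)^{j+k}\ \text{ on }[kR,(k+1)R-3\Delta],\qquad (-1)^{j+k+1}\ \text{ on }[(k+1)R,(k+1)R+1].
\]
By fact 1 and ${\cal Q}$, the queue stays in state $k$ until time $(k+1)R$. By fact 2 it then passes to state $k+1$. This completes the induction.

In particular, the origin $q_0$ flips after time $mR\ge mT$. All our requirements hold together with probability at least $e^{-CT\log T}$. Taking $T$ of order $t^{4/5}$ gives (\ref{stretched}). \fbox{} \\

\begin{remark}\label{smallfield}
The proof of Lemma~\ref{realize} leaves a margin $\eta/2$, so the circuit above also works in a field $h$ with $|h|\le c/T$. Thus {\rm (\ref{stretched})} persists for large $t\le c|h|^{-5/4}$. If a bound $\tilde p(t)\le e^{-c(h)t}$ holds for all $t$ at some small $h>0$, as conjectured in {\rm \cite{CNS}}, then $c(h)\le Ch^{1/4}\log(1/h)$.
\end{remark}

\begin{remark}
For $d\ge3$ and $\lambda\in(0,1)$, the bounds {\rm (\ref{late})} and {\rm (\ref{stretched})} hold for every fixed $h\in(0,\delta/2)$. For each $x\in V$, let $x+e_3$ and $x+2e_3$ be initially minus and joined by a coupling close to $\delta$. Let $J_{x,x+e_3}$ be within $\eta/(4d)$ of $h$, and let the other couplings at the two new sites be at most $\eta/(4d)$ in absolute value. The two sites never flip, and they cancel the field at $x$. The extra cost is of the same order as that in Lemma~\ref{realize}.
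\end{remark}

The next result shows that a ferromagnet, unlike a spin glass, cannot contain a circuit with an exponentially long running time.

\begin{prop}\label{poly}
Consider the dynamics on a set of $n$ sites with the spins outside held fixed. Assume that the couplings are nonnegative and that no local field can vanish. Then, from any initial configuration, the probability that some site is unstable at time $t$ is at most $2^{-\lfloor t/(64n^3)\rfloor}$.
\end{prop}

{\bf Proof.} Let $f_x(\sigma)$ be the sign of the local field at $x$. It is increasing in $\sigma$ and does not depend on $\sigma_x$. Let $U_x$ replace $\sigma_x$ by $\max(\sigma_x,f_x(\sigma))$, and let $D_x$ replace it by $\min(\sigma_x,f_x(\sigma))$. We can construct the process $\sigma^t$ with two independent rate one clocks at each site, an \emph{up} clock for $U_x$ and a \emph{down} clock for $D_x$. These maps are increasing, and
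\begin{equation}\label{swap}
U_x\sigma\ge\sigma\ge D_x\sigma,\qquad D_yU_x\sigma\ge U_xD_y\sigma .
\end{equation}
For $x\ne y$, the last inequality follows from $f_x(\sigma)\ge f_x(D_y\sigma)$ and $f_y(U_x\sigma)\ge f_y(\sigma)$. For $x=y$, both sides have spin $f_x(\sigma)$ at $x$.

Let $t\ge n$. Multiply the times of the up rings in $[0,t+1]$ by $t/(t+1)$. Apply these rings and the down rings in $[0,t]$ to $\sigma^0$, in order of time, and call the result $\xi$. We claim that $\xi\ge\sigma^s$ for every $s\in[t,t+1]$. Indeed, start from the sequence of maps that produces $\sigma^s$. Delete the down rings after $t$, append the up rings in $(s,t+1]$, and move up rings ahead of down rings by adjacent transpositions, until the sequence for $\xi$ is obtained. By (\ref{swap}), none of these steps lowers the result.

Now $\xi$ has the law of the configuration at time $t$ when the up clocks have rate $1+1/t$. The $\chi^2$ distance between the two laws of the clocks on $[0,t]$ is $e^{n/t}-1$, so their total variation distance is at most $\sqrt{n/t}$. Therefore
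\begin{multline*}
P(\sigma_x^t=-1,\ x\text{ flips during }[t,t+1])\\
\le P(\xi_x=+1)-P(\sigma^t_x=+1)\le\sqrt{n/t}.
\end{multline*}
The same bound holds with the signs reversed. If some site is unstable at time $t$, then a flip occurs during $[t,t+1]$ with probability at least $1-e^{-1}$. So the probability that some site is unstable at time $t$ is at most $4n\sqrt{n/t}$, which equals $1/2$ for $t=64n^3$. A configuration without unstable sites is absorbing, and the Markov property completes the proof. \fbox{} \\

\section{Local dynamics}

To bound $\tilde p(t)$ from above, one must also rule out cascades of flips arriving from far away. The following finite-size condition does this. Let $\Lambda_L=[0,2L)^d$ and $\Lambda_L^*=[-2L,4L)^d$, with ${\mathbb H}$ drawn in ${\mathbb Z}^2$ as in Section~3.

\begin{df}
Given the couplings of the edges touching $\Lambda_L^*$, the initial spins in $\Lambda_L^*$ and the rings in $\Lambda_L^*$ up to time $T$, we call $\Lambda_L$ \emph{settled at time $T$} if none of its spins can flip after time $T$, whatever the later rings are and whatever values the spins outside $\Lambda_L^*$ take at any time. The dynamics is \emph{local} if
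\[
\sup_{L,T}P(\Lambda_L\text{ is settled at time }T)=1 .
\]
\end{df}

We first check that this holds at strong disorder, using the idea of influence percolation from \cite{NNS}. Call a site \emph{dominated} if one of its couplings exceeds in absolute value the sum of the absolute values of the others.

\begin{prop}\label{strong}
There is $\varepsilon_d>0$ such that the dynamics is local whenever the origin is dominated with probability at least $1-\varepsilon_d$.
\end{prop}

{\bf Proof.} The \emph{parent} of a dominated site is its neighbor across the dominating edge. For any other site, all neighbors are parents. The update of a site depends only on the spins of its parents.

Fix a self-avoiding path $x_0,\dots,x_r$ and $\gamma>0$, with $r\ge1/\gamma$. We bound the probability that each $x_{i+1}$ is a parent of $x_i$. Both lattices are bipartite, so the probability that more than $\gamma r$ of the interior sites are not dominated is at most $2^r\varepsilon_d^{\gamma r/2}$. At a dominated interior site we must have $|J_{x_i,x_{i+1}}|>|J_{x_{i-1},x_i}|$. So in the remaining case the $r$ absolute couplings along the path split into at most $\gamma r+1$ increasing runs. This has probability at most $(\gamma r+1)^r/r!\le(2e\gamma)^r$.

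Choose $\gamma$ and then $\varepsilon_d$ small, and sum over the at most $(2d)^r$ paths. With probability tending to $1$ as $L\to\infty$, the set $A$ of sites reachable from $\Lambda_L$ through parents, including $\Lambda_L$ itself, lies in $\Lambda_L^*$. The evolution of $A$ is then unaffected by the other spins. We may regard those as fixed, so that $A$ is a finite system whose flips lower the energy. It almost surely reaches a configuration without unstable sites, and from then on $\Lambda_L$ is settled. \fbox{} \\

For example, let $|J_{x,y}|=U_{x,y}^{1/\alpha}$, with the $U_{x,y}$ uniform on $[0,1]$. The probability of being dominated tends to $1$ as $\alpha\to0$, so the dynamics is local for small $\alpha$. With independent fair signs this law satisfies (A) and (B), and with positive signs it satisfies (B$^+$).

\begin{thm}\label{upper}
Suppose that the dynamics is local.
\begin{enumerate}
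\item On ${\mathbb Z}^d$, $d\ge2$, under {\rm (A)} and {\rm (B)}, for all large $t$,
\[
e^{-C(\log t)^2}\le p(t)-p(\infty)\le\tilde p(t)\le e^{-c(\log t)^2}.
\]
\item On ${\mathbb H}$ or ${\mathbb Z}^d$, $d\ge2$, if $\mu$ is supported on $[0,\infty)$ and satisfies {\rm (B$^+$)}, and $\lambda\in(0,1)$, then for all large $t$,
\[
e^{-Ct^{4/5}\log t}\le\tilde p(t)\le e^{-ct^{1/4}}.
\]
\end{enumerate}
\end{thm}

{\bf Proof.} The lower bounds are contained in Theorems~\ref{glass} and~\ref{ferro}. For the upper bounds, tile the lattice with translates of $\Lambda_L$. Those not settled at time $T$ form a finitely dependent percolation process whose range, counted in blocks, does not depend on $L$ or $T$. Let $A$ be the union of the blocks in the unsettled cluster of the origin, which is empty if $\Lambda_L$ is settled. If $L$ and $T$ are chosen so that the density of unsettled blocks is small enough, counting lattice animals gives
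\begin{equation}\label{animal}
P(|A|>n)\le Ce^{-cn}.
\end{equation}
The sites adjacent to $A$ do not flip after time $T$, and the rings after time $T$ are independent of $A$, of $\sigma^T$ and of the couplings. So from time $T$ on, $A$ evolves as a finite system with fixed boundary spins. The origin can flip after time $t>T$ only if $A$ has an unstable site throughout $[T,t]$.

In the first case, (\ref{flips}) and (\ref{animal}) show that, outside an event of probability $e^{-c(\log t)^2}$, we have $|A|\le(\log t)^2$ and $N_x\le\sqrt t$ for all $\|x\|\le(\log t)^2$. There are then at most $\sqrt t(\log t)^2$ flips in $A$. While $A$ has an unstable site, flips occur in it at rate at least $1$. The probability that it has one throughout $[T,t]$ and yet makes so few flips is at most $e^{-ct}$.

In the second case, Proposition~\ref{poly} gives
\[
\tilde p(t)\le P(|A|>t^{1/4})+2^{-\lfloor(t-T)/(64t^{3/4})\rfloor},
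\]
and we conclude by (\ref{animal}). \fbox{} \\

Exponential fixation would mean that a box of side $L$ freezes in a time of order $\log L$. For spin glasses the time is longer than any power of $\log L$.

\begin{cor}
On ${\mathbb Z}^d$, $d\ge2$, assume {\rm (A)} and {\rm (B)}, and let $t_L$ be the time of the last flip in $\Lambda_L$. With probability tending to $1$ as $L\to\infty$, $t_L\ge\exp\{c\sqrt{\log L}\}$. If the dynamics is local, then also $t_L\le\exp\{C\sqrt{\log L}\}$ with probability tending to $1$.
\end{cor}

{\bf Proof.} Let $K=\lfloor c'\sqrt{\log L}\rfloor$. For large $L$, the box contains at least $L$ translates of the circuit of Section~2 that are mutually disjoint and nonadjacent. The event constructed in the proof of Theorem~\ref{glass} occurs for them independently, each time with probability at least $e^{-CK^2}$, which exceeds $L^{-1/2}$ if $c'$ is small. So with probability tending to $1$ one of them is still running at time $3^K$. The upper bound follows from $P(t_L>t)\le(2L)^d\,\tilde p(t)$ and Theorem~\ref{upper}. \fbox{}

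\begin{thebibliography}{99}

\bibitem{ABPW} O.~Angel, S.~Bubeck, Y.~Peres, F.~Wei, Local max-cut in smoothed polynomial time, in \emph{Proc.\ 49th ACM Symposium on Theory of Computing} (2017), 429--437.

\bibitem{CNS} F.~Camia, C.~M.~Newman, V.~Sidoravicius, Approach to fixation for zero-temperature stochastic Ising models on the hexagonal lattice, in \emph{In and Out of Equilibrium}, Progr.\ Probab.\ {\bf 51} (2002), 163--183; arXiv:math/0111170.

\bibitem{CMM} F.~Cesi, C.~Maes, F.~Martinelli, Relaxation of disordered magnets in the Griffiths' regime, \emph{Comm.\ Math.\ Phys.} {\bf 188} (1997), 135--173.

\bibitem{DHP} B.~Derrida, V.~Hakim, V.~Pasquier, Exact first-passage exponents of 1D domain growth: relation to a reaction-diffusion model, \emph{Phys.\ Rev.\ Lett.} {\bf 75} (1995), 751--754.

\bibitem{ET} R.~Els\"asser, T.~Tscheuschner, Settling the complexity of local max-cut (almost) completely, in \emph{ICALP 2011}, Lecture Notes in Comput.\ Sci.\ {\bf 6755}, 171--182.

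\bibitem{MS} L.~Michel, A.~Scott, Superpolynomial smoothed complexity of 3-FLIP in Local Max-Cut, arXiv:2310.19594.

\bibitem{MT} B.~Monien, T.~Tscheuschner, On the power of nodes of degree four in the local max-cut problem, in \emph{CIAC 2010}, Lecture Notes in Comput.\ Sci.\ {\bf 6078}, 264--275.

\bibitem{MB} D.~E.~Muller, W.~S.~Bartky, A theory of asynchronous circuits, in \emph{Proc.\ International Symposium on the Theory of Switching}, Harvard University Press (1959), 204--243.

\bibitem{NNS} S.~Nanda, C.~M.~Newman, D.~L.~Stein, Dynamics of Ising spin systems at zero temperature, in \emph{On Dobrushin's Way}, Amer.\ Math.\ Soc.\ Transl.\ Ser.~2, {\bf 198} (2000), 183--194.

\bibitem{NS} C.~M.~Newman, D.~L.~Stein, Blocking and persistence in the zero-temperature dynamics of homogeneous and disordered Ising models, \emph{Phys.\ Rev.\ Lett.} {\bf 82} (1999), 3944--3947.

\bibitem{NS2} C.~M.~Newman, D.~L.~Stein, Metastable states in spin glasses and disordered ferromagnets, \emph{Phys.\ Rev.\ E} {\bf 60} (1999), 5244--5260.

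\bibitem{Poljak} S.~Poljak, Integer linear programs and local search for max-cut, \emph{SIAM J.\ Comput.} {\bf 24} (1995), 822--839.

\bibitem{RSP} M.~Randeria, J.~P.~Sethna, R.~G.~Palmer, Low-frequency relaxation in Ising spin-glasses, \emph{Phys.\ Rev.\ Lett.} {\bf 54} (1985), 1321--1324.

\bibitem{TT} O.~Tamuz, R.~J.~Tessler, Majority dynamics and the retention of information, \emph{Israel J.\ Math.} {\bf 206} (2015), 483--507.

\end{thebibliography}

\end{document}
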